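\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\sn}{\mathrm{S}^{n-1}}
\newcommand{\law}{\mathcal{L}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\begin{document}

\title{A short proof that Kac's walk on the sphere mixes in $n\log n$ steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pillai and Smith proved that Kac's walk on $\sn$ has total variation mixing time between $\frac12 n\log n$ and $200\,n\log n$, to leading order. We give a short, self-contained proof of their theorem, which also lowers the constant $200$ to $18$. The main tool is an exact formula that writes the walk, started from any point, as the image of a uniform point under an independent random map of the sphere. This map is nearly an isometry, so a change of variables bounds the total variation distance. No non-Markovian coupling is needed.
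\end{abstract}

\maketitle

\section{Introduction}

Kac \cite{Kac56} modelled the collisions of $n$ particles of fixed total energy by a Markov chain $\{X_t\}_{t\ge0}$ on the unit sphere
\[
\sn=\Big\{x\in\R^n:\ \sum_{i=1}^n x[i]^2=1\Big\}.
\]
One step of the chain picks a uniformly random pair $1\le i_t<j_t\le n$ and rotates the vector $(X_t[i_t],X_t[j_t])$ through an independent uniform angle. The other coordinates do not move. The uniform probability measure $\mu$ on $\sn$ is stationary.

We write $\law(Z)$ for the law of $Z$, and we compare probability measures in the \textit{total variation distance}
\[
\|\nu_1-\nu_2\|_{\TV}=\sup_{E}\big(\nu_1(E)-\nu_2(E)\big),
\]
the supremum being over Borel sets. The \textit{mixing time} is the first $t$ at which $\|\law(X_t)-\mu\|_{\TV}$ is below $\frac14$ uniformly in the starting point. We prove the following.

\begin{thm}\label{MainThm}
Let $C_1<\frac12$ and $C_2>18$. For all sequences of times with $T_1(n)<C_1n\log n$ and $T_2(n)>C_2n\log n$,
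\begin{align}
\lim_{n\to\infty}\ \inf_{X_0\in\sn}\|\law(X_{T_1(n)})-\mu\|_{\TV}&=1,\label{EqLower}\\
\lim_{n\to\infty}\ \sup_{X_0\in\sn}\|\law(X_{T_2(n)})-\mu\|_{\TV}&=0.\label{EqUpper}
\end{align}
Moreover, for every $n\ge3$ and $t\ge0$,
\begin{equation}\label{EqQuant}
\sup_{X_0\in\sn}\|\law(X_t)-\mu\|_{\TV}\le 11\exp\Big(-\frac{t-18\,n\log n}{14\,n}\Big).
\end{equation}
\end{thm}

With $200$ in place of $18$, the statements \eqref{EqLower} and \eqref{EqUpper} are the main theorem of Pillai and Smith \cite{PS17}. The purpose of this paper is the new proof of the upper bound. The better constant is a by-product, and we do not claim that it is sharp.

\subsection{Relationship to Prior Work}
The spectral gap of the walk was determined in \cite{Jan01,CCL03,Mas03}. It does not by itself control total variation from a point mass, which has no density. Total variation bounds were obtained by Diaconis and Saloff-Coste \cite{DSC00} and by Jiang \cite{Jia12} before the correct order was found in \cite{PS17}.

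The proof in \cite{PS17} follows a two-phase scheme of Smith \cite{Smi14}. A `proportional' coupling first brings two copies of the walk close together. A non-Markovian coupling, organized by partitions built from the future updates, then makes them meet. Recent worst-case bounds for related chains \cite{CLQ26,CQS26} also use a contraction phase followed by a coalescence phase. We keep the proportional coupling and dispense with the second phase. Lemma \ref{LemmaContraction} below is a transposed form of the contraction estimate in \cite{PS17}. The use of a small-value bound for the stationary copy, and the argument for \eqref{EqLower}, also come from that paper.

The closest precedents for our formula are the `hidden temperature' of De Masi, Ferrari and Gabrielli \cite{DFG23} for the Kipnis--Marchioro--Presutti model, and the `scale-vector representation' of Jain and Mizgerd \cite{JM26} for Kac's walk. Both describe energies as equilibrium variables multiplied by an independent averaging process. Jain and Mizgerd use this to prove cutoff at about $3.8916\,n\log n$ for the walk started at a coordinate vector, and they conjecture the same upper bound for other starting points. For the start $e_1$, our Lemma \ref{LemmaFormula} reduces to their representation. What we add is the formula for an arbitrary starting point, where the scale factors are no longer independent of the equilibrium variables, and the Lipschitz estimate that makes this dependence harmless.

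\section{Technical Overview}

In place of the coupling inequality we use a basic property of surface measure (see, \textit{e.g.}, Proposition 2.2 of \cite{Fal03}). Distances are Euclidean throughout.

\begin{lemma}\label{LemmaLip}
Let $g$ be an $L$-Lipschitz map from a Borel set $D\subset\sn$ onto a Borel set $g(D)\subset\sn$. Then $\mu(g(D))\le L^{n-1}\mu(D)$.
\end{lemma}

Indeed, $\mu$ is a multiple of $(n-1)$-dimensional Hausdorff measure, and $g$ multiplies the diameter of each set in a cover by at most $L$.

We run the walk $X_t$ alongside a stationary copy $Y_t$, giving the two the same new angle at each step. The old angles of $Y$, which are overwritten in the process, are independent of its current position. They determine a random matrix $W_t$, and we show that
\[
X_t=F_{W_t}(Y_t)
\]
for an explicit map $F_{W_t}:\sn\to\sn$, once all entries of $W_t$ are positive. After $O(n\log n)$ steps each column of $W_t$ is constant up to a factor $1+o(1/n)$, with high probability. The map $F_{W_t}$ then shrinks distances by at most a factor $1-o(1/n)$, and Lemma \ref{LemmaLip} shows that it almost preserves $\mu$. The two copies never have to meet.

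\subsection{Structure of the Paper}
Section \ref{SecContraction} defines $W_t$ and shows that its columns become nearly constant. Section \ref{SecFormula} derives and analyzes the map $F_{W_t}$. Section \ref{SecProof} combines these to prove Theorem \ref{MainThm}.

\section{Contraction Estimates}\label{SecContraction}

Fix $n\ge3$ and a starting point $x\in\sn$. Rotating a planar vector through a uniform angle gives a uniform point on the circle through that vector. Both processes in the next definition are therefore copies of Kac's walk.

\begin{defn}[Proportional Coupling \cite{PS17}]\label{DefCoupling}
Let $X_0=x$ and $Y_0\sim\mu$. At step $t\ge0$, independently of the past, draw a uniform pair $i_t<j_t$ and an independent uniform angle $\varphi_t\in[0,2\pi)$. For both $Z=X$ and $Z=Y$, set
\[
\big(Z_{t+1}[i_t],\,Z_{t+1}[j_t]\big)=\sqrt{Z_t[i_t]^2+Z_t[j_t]^2}\ \big(\cos\varphi_t,\,\sin\varphi_t\big),
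\]
and keep the other coordinates fixed.
\end{defn}

Write $A_t[i]=X_t[i]^2$ and $B_t[i]=Y_t[i]^2$. Since $Y_t\sim\mu$, almost surely no $B_t[i]$ vanishes, and we ignore the exceptional null set. Let $\psi_t$ be the polar angle of $(Y_t[i_t],Y_t[j_t])$. This is the angle that step $t$ overwrites.

\begin{lemma}[Overwritten Angles]\label{LemmaAngles}
For each $t$, the triples $(i_s,j_s,\psi_s)$, $0\le s<t$, are i.i.d.\ with the law of $(i_0,j_0,\varphi_0)$, and they are jointly independent of $Y_t$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being empty. Condition on the first $t$ triples and on $(i_t,j_t)$. By the induction hypothesis, $Y_t$ still has law $\mu$. By rotation invariance, $\psi_t$ is then uniform and independent of the rest of $Y_t$, that is, of the radius in the $(i_t,j_t)$-plane and the other $n-2$ coordinates. The point $Y_{t+1}$ is made from this rest and the fresh uniform angle $\varphi_t$. Under the conditioning it therefore has law $\mu$ and is independent of $\psi_t$. Since $(i_t,j_t)$ is independent of the first $t$ triples, the claim holds for $t+1$.
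\end{proof}

Let $M_t$ be the $n\times n$ matrix that replaces two coordinates of a vector $v$ by a common weighted average,
\[
(M_tv)[i_t]=(M_tv)[j_t]=v[i_t]\cos^2\psi_t+v[j_t]\sin^2\psi_t,
\]
and fixes the others. Put
\[
W_t=M_{t-1}\cdots M_0,\qquad W_0=I.
\]
By Lemma \ref{LemmaAngles}, the matrices $M_s$ are i.i.d.\ and \textit{$W_t$ is independent of $Y_t$}.

Step $t$ preserves the sum $b=B_t[i_t]+B_t[j_t]$, and $(B_t[i_t],B_t[j_t])=(b\cos^2\psi_t,\,b\sin^2\psi_t)$. In matrix form this says $B_t=M_t^{\top}B_{t+1}$. Iterating gives $B_0=W_t^{\top}B_t$, that is,
\begin{equation}\label{EqBackward}
B_0[k]=\sum_{j=1}^nW_t[j,k]\,B_t[j],\qquad 1\le k\le n.
\end{equation}

\begin{lemma}[Contraction]\label{LemmaContraction}
Let $V(v)=\min_{c\in\R}\sum_i(v[i]-c)^2$. For all $v\in\R^n$ and $t\ge0$,
\[
\E[V(W_tv)]\le e^{-t/(2n)}\,V(v).
\]
\end{lemma}

\begin{proof}
As the $M_s$ are i.i.d., it suffices to treat $t=1$. Since $M_0$ fixes constant vectors, we may assume that $\sum_iv[i]=0$. Then $V(v)=\|v\|^2$ and $\sum_{i<j}(v[i]-v[j])^2=n\|v\|^2$. For a uniform angle $\psi$ we have $\E[\cos^4\psi]=\E[\sin^4\psi]=\frac38$ and $\E[\cos^2\psi\sin^2\psi]=\frac18$. Given that the pair is $(i,j)$, the expected change in the squared norm is thus
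\[
2\,\E\big[(v[i]\cos^2\psi+v[j]\sin^2\psi)^2\big]-v[i]^2-v[j]^2=-\tfrac14\,(v[i]-v[j])^2.
\]
Averaging over the $\binom n2$ pairs gives
\[
\E[V(M_0v)]\le\E\big[\|M_0v\|^2\big]=\Big(1-\frac1{2(n-1)}\Big)\|v\|^2\le e^{-1/(2n)}\,V(v).\qedhere
\]
\end{proof}

We need the columns of $W_t$ to be nearly constant in a multiplicative sense. Call an $n\times n$ matrix $w$ \textit{$\delta$-flat} if its entries are positive and $w[i,k]\le(1+\delta)\,w[j,k]$ for all $i,j,k$.

\begin{lemma}[Flat Columns]\label{LemmaFlat}
For $0<\delta\le1$ and $\beta>0$,
\[
\P[W_t\text{ is not $\delta$-flat}]\le n\sqrt{n\beta}+\frac{8n\,e^{-t/(2n)}}{\delta^2\beta^2}.
\]
\end{lemma}

\begin{proof}
Let $m^+$ and $m^-$ be the largest and smallest entries of the column $W_te_k$. By \eqref{EqBackward}, $Y_0[k]^2$ is a weighted average of this column, so $m^+\ge Y_0[k]^2$. The density of $Y_0[k]$ at $u\in(-1,1)$ is
\[
\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n-1)/2)}\,(1-u^2)^{(n-3)/2}\le\sqrt{\frac n{2\pi}}\le\frac{\sqrt n}2,
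\]
where we used $\Gamma(z+\frac12)^2\le\Gamma(z)\Gamma(z+1)=z\,\Gamma(z)^2$. Hence
\[
\P[m^+\le\beta]\le\sqrt{n\beta}.
\]
Next, $(m^+-m^-)^2\le2V(W_te_k)$ and $V(e_k)\le1$. Lemma \ref{LemmaContraction} and Markov's inequality give
\[
\P\big[m^+-m^-\ge\delta\beta/2\big]\le\frac{8e^{-t/(2n)}}{\delta^2\beta^2}.
\]
Outside these two events, $m^->\beta/2$ and $m^+-m^-<\delta m^-$. A union bound over $k$ finishes the proof.
\end{proof}

\section{Exact Formula and Change of Variables}\label{SecFormula}

For an $n\times n$ matrix $w$ with positive entries and for $y\in\sn$, define
\begin{equation}\label{EqMap}
q_k(y)=\sum_{j=1}^nw[j,k]\,y[j]^2,\qquad
\sigma_i(y)=\Big(\sum_{k=1}^n\frac{w[i,k]\,x[k]^2}{q_k(y)}\Big)^{1/2},\qquad
F_w(y)[i]=\sigma_i(y)\,y[i].
\end{equation}
Exchanging the order of summation gives $\|F_w(y)\|^2=\sum_kx[k]^2=1$. So $F_w$ is a continuous map from $\sn$ to itself.

\begin{lemma}[Exact Formula]\label{LemmaFormula}
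If all entries of $W_t$ are positive, then $X_t=F_{W_t}(Y_t)$.
\end{lemma}

\begin{proof}
Consider the ratios $h_s[i]=A_s[i]/B_s[i]$. If step $s$ selects the pair $(i,j)$, then by Definition \ref{DefCoupling}
\[
h_{s+1}[i]=h_{s+1}[j]=\frac{A_s[i]+A_s[j]}{B_s[i]+B_s[j]}=h_s[i]\cos^2\psi_s+h_s[j]\sin^2\psi_s.
\]
Thus $h_{s+1}=M_sh_s$, and so $h_t=W_th_0$. Take $w=W_t$ in \eqref{EqMap}. Equation \eqref{EqBackward} says that $B_0[k]=q_k(Y_t)$, so $h_0[k]=x[k]^2/q_k(Y_t)$. Therefore $h_t[i]=\sigma_i(Y_t)^2$, which means that $|X_t[i]|=\sigma_i(Y_t)\,|Y_t[i]|$.

It remains to check the signs. Every index $i$ is selected before time $t$, since otherwise the $i$th row of $W_t$ would be $e_i^{\top}$, which has zero entries. The last step that selects $i$ sets the $i$th coordinates of both walks to nonnegative multiples of the same number. Hence $X_t[i]\,Y_t[i]\ge0$.
\end{proof}

\begin{lemma}[Change of Variables]\label{LemmaChange}
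If $w$ is $\delta$-flat with $\delta<\frac12$, then for every Borel set $E\subset\sn$,
\[
\mu\big(F_w^{-1}(E)\big)\le\mu(E)+2n\delta.
\]
\end{lemma}

\begin{proof}
Multiplying a column of $w$ by a positive constant does not change the $\sigma_i$, so we may assume that all entries of $w$ lie in $[1,1+\delta]$. Then $1\le q_k\le1+\delta$, and $\sigma_i\ge(1+\delta)^{-1/2}\ge1-\delta$.

Let $y,z\in\sn$ and $d=\|y-z\|$. Since $\sum_jy[j]^2=\sum_jz[j]^2$, the Cauchy--Schwarz inequality gives
\[
|q_k(y)-q_k(z)|=\Big|\sum_j(w[j,k]-1)\big(y[j]^2-z[j]^2\big)\Big|\le\delta\,\|y-z\|\,\|y+z\|\le2\delta d.
\]
As $q_k\ge1$, the numbers $q_k(y)$ and $q_k(z)$ are within a factor $1+2\delta d\le(1+\delta d)^2$ of each other. By \eqref{EqMap}, $\sigma_i(y)$ and $\sigma_i(z)$ are then within a factor $1+\delta d$, so $|\sigma_i(y)-\sigma_i(z)|\le\delta d\,\sigma_i(z)$. Now write
\[
F_w(y)[i]-F_w(z)[i]=\sigma_i(y)\big(y[i]-z[i]\big)+\big(\sigma_i(y)-\sigma_i(z)\big)z[i].
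\]
As vectors indexed by $i$, the first term has norm at least $(1-\delta)d$, and the second has norm at most $\delta d\,\|F_w(z)\|=\delta d$. Hence
\[
\|F_w(y)-F_w(z)\|\ge(1-2\delta)\,\|y-z\|.
\]
So $F_w$ is injective, and its inverse is $(1-2\delta)^{-1}$-Lipschitz on the compact set $F_w(\sn)$. Applying Lemma \ref{LemmaLip} to this inverse on $D=E\cap F_w(\sn)$, and then Bernoulli's inequality, we get
\[
\mu(E)\ge(1-2\delta)^{n-1}\mu\big(F_w^{-1}(E)\big)\ge\mu\big(F_w^{-1}(E)\big)-2n\delta.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{SecProof}

The lower bound \eqref{EqLower} is a coupon collector argument. Let $N$ count the indices that are not selected in the first $t=T_1(n)$ steps. If $N\ge1$, then $X_t$ lies in the $\mu$-null set $\bigcup_i\{y:y[i]=x[i]\}$. Thus $\|\law(X_t)-\mu\|_{\TV}\ge\P[N\ge1]$ for every $x$.

A step misses one given index with probability $1-\frac2n$. It misses two given indices with probability $\frac{(n-2)(n-3)}{n(n-1)}\le(1-\frac2n)^2$. The indicators that sum to $N$ are therefore negatively correlated, so $\mathrm{Var}(N)\le\E[N]$. By Chebyshev's inequality,
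\[
\P[N=0]\le\frac1{\E[N]}=\frac1n\Big(1-\frac2n\Big)^{-t}\le n^{2C_1-1+o(1)}\longrightarrow0.
\]
This bound does not depend on $x$, which proves \eqref{EqLower}.

For the upper bound, set
\[
\epsilon=\exp\Big(-\frac{t-18\,n\log n}{14\,n}\Big),\qquad\text{so that}\qquad n^9e^{-t/(2n)}=\epsilon^7.
\]
We may assume $\epsilon<1$, since \eqref{EqQuant} is trivial otherwise. Take $\delta=\epsilon/n<\frac12$ and $\beta=\epsilon^2/n^3$, and let $\mathcal G$ be the event that $W_t$ is $\delta$-flat. By Lemma \ref{LemmaFlat},
\[
\P[\mathcal G^c]\le\epsilon+8\,\epsilon^{-6}\,n^9e^{-t/(2n)}=9\epsilon.
\]
On $\mathcal G$ we have $X_t=F_{W_t}(Y_t)$ by Lemma \ref{LemmaFormula}, and $Y_t\sim\mu$ is independent of $W_t$ by Lemma \ref{LemmaAngles}. Conditioning on $W_t$ and applying Lemma \ref{LemmaChange} gives, for every Borel set $E$,
\[
\P[X_t\in E]\le\P[\mathcal G^c]+\E\Big[\mathbf 1_{\mathcal G}\;\mu\big(F_{W_t}^{-1}(E)\big)\Big]\le9\epsilon+\mu(E)+2n\delta=\mu(E)+11\epsilon.
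\]
Since $x$ was arbitrary, this proves \eqref{EqQuant}. At $t=T_2(n)$ the right side of \eqref{EqQuant} is at most $11\,n^{-(C_2-18)/14}$, and \eqref{EqUpper} follows. \qed

\end{document}
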